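# Fusion Systems on Sylow 3-subgroups of Simply Laced Chevalley Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a Sylow $3$-subgroup of a simple group $G$ of type $A_\ell$, $D_\ell$ or $E_\ell$ over $\mathrm{GF}(3^n)$, where $\ell\ge4$. We show that $S$ supports no exotic fusion system, and that every saturated fusion system $\mathcal F$ on $S$ with $O_3(\mathcal F)=1$ is realized in $\mathrm{Aut}(G)$.

## 1. Introduction

This paper classifies the saturated fusion systems on Sylow $3$-subgroups of the simply laced Chevalley groups of characteristic $3$ and rank at least $4$. Parker and Semeraro [PS, Conjecture 2] predict that, apart from $\mathrm{PSp}_4(p^n)$ and finitely many other exceptions, a saturated fusion system with trivial $p$-core on a Sylow $p$-subgroup of a simple group $G$ of Lie type in characteristic $p$ is realized between $G$ and $\mathrm{Aut}(G)$.

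The rank $2$ case was completed by van Beek [vB1, vB2]. In higher rank, Moragues Moncho [Mo] treated $\mathrm{PSL}_4(p)$, and Gautam [Ga] treated the Sylow $3$-subgroup shared by $\Omega_7(3)$ and $\mathrm{Fi}_{22}$. Onofrei [On] recognizes fusion systems of Lie type once a suitable family of parabolic subsystems is given. To our knowledge, no family of unbounded rank has been handled at the prime $3$.

**Main Theorem.** *Let $q=3^n$ and let $G$ be one of $\mathrm{PSL}_{\ell+1}(q)$ or $\mathrm P\Omega^+_{2\ell}(q)$ with $\ell\ge 4$, $E_6(q)$, $E_7(q)$ or $E_8(q)$. Let $\mathcal F$ be a saturated fusion system on $S\in\mathrm{Syl}_3(G)$. Then $\mathcal F$ is realizable. If $O_3(\mathcal F)\neq1$, then $\mathcal F$ is constrained. If $O_3(\mathcal F)=1$, then $\mathcal F\cong\mathcal F_S(G^*)$, where $G\le G^*\le \mathrm{Aut}(G)$ and $|G^*:G|$ is prime to $3$.*

Thus the conjecture holds for these groups without exception, even when $q=3$. We do not prove the whole conjecture: other primes, twisted groups, groups with two root lengths and $\mathrm{PSL}_4(3^n)$ are not treated. The classification of finite simple groups enters only through Theorem 2.5 and Lemma 2.6.

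Our plan comes from [vB1]. There, candidate essential subgroups are discarded either because a larger group centralizes a characteristic chain in them or by means of an FF-module, and the system is then identified from the uniqueness of its local data. In unbounded rank the candidates cannot be listed. We instead run these tests against one subgroup, the unipotent radical $Q$ of the normalizer of a root subgroup, and use the symplectic form on $Q/Z(Q)$. The argument is particular to the prime $3$, since it needs Jordan blocks of elements of order $p$ to have size at most $3$.

Section 2 collects results on groups and modules, and Section 3 describes $S$. In Section 4 we show that $Q$ is weakly closed and is normal in $C_{\mathcal F}(Z(S))$. This step is modelled on the large subgroups of [MSS] and [HS]. Section 5 determines the minimal parabolic groups containing $Q$. Section 6 identifies the subsystem they generate and shows that it is $\mathcal F$, using the conjugation device familiar from the pushing up theorems of Baumann, Niles and Stellmacher.

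We follow [Gor] for groups, [Car] for Chevalley groups and [AKO] for fusion systems. Maps act on the right.

## 2. Preliminaries: Groups and Modules

A finite group $M$ has *characteristic $3$* if $C_M(O_3(M))\le O_3(M)$. Modules are over $\mathrm{GF}(3)$ unless stated otherwise. An element or subgroup $A$ is *quadratic* on $X$ if $[X,A,A]=0$.

**Lemma 2.1.** *Let $M$ have characteristic $3$ and put $R=O_3(M)$. Suppose that $x\in M$ centralizes every factor of a chain of normal subgroups of $M$ running from a subgroup of $\Phi(R)$ to $R$. Then $x\in R$.*

*Proof.* See [Gor, 5.1.4 and 5.3.2]. ∎

A group $M$ with $T\in\mathrm{Syl}_3(M)$ is *minimal parabolic* if $T$ is not normal in $M$ and lies in a unique maximal subgroup.

**Lemma 2.2.** *Let $T\in\mathrm{Syl}_3(M)$.*

(i) *$M$ is generated by $N_M(T)$ and the minimal parabolic subgroups containing $T$.*

(ii) *If $M$ is minimal parabolic, then $M=\langle T^M\rangle$, and each $N\trianglelefteq M$ satisfies $O^3(M)\le N$ or $N\cap T\le O_3(M)$.*

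*Proof.* Part (i) follows by induction and (ii) by the Frattini argument. ∎

**Lemma 2.3.** *Let $E=O_3(L)$ and let $L^*/E$ be strongly $3$-embedded in $L/E$. Let $A\le L^*$ be a $3$-subgroup normalized by $E$ with $A\not\le E$, and put $B=A\cap E$. There is $g\in L\setminus L^*$ such that, for*
$$H=\langle A,A^g\rangle E,\qquad V=BB^g,\qquad D=B\cap B^g,$$
*we have $g\in H$, $O_3(H)=E$, $V\trianglelefteq H$ and, for every $x\in A\setminus B$,*
$$H=\langle A^g,A^{gx}\rangle E\qquad\text{and}\qquad B=D[B^g,x].$$

*Proof.* Choose $H$ of least order among the groups generated by $E$ and two conjugates of $A$ lying in distinct conjugates of $L^*$. We may assume that one of these is $A$. By minimality, $H=\langle A,A^g\rangle E$ for any $g\in H\setminus L^*$. As $H$ lies in no conjugate of $L^*$, we have $O_3(H)=E$. As $[E,A]\le B$, we have $V\trianglelefteq H$.

For $x\in A\setminus B$ the groups $L^{*g}$ and $L^{*gx}$ are distinct, so $H=\langle A^g,A^{gx}\rangle E$. Hence $B^gB^{gx}=B^g[B^g,x]$ is normal in $H$ and so contains $B$. Now apply Dedekind's law. ∎

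A faithful module $X$ is an *FF-module* if some elementary abelian $3$-subgroup $A\ne1$ satisfies $|X/C_X(A)|\le|A|$.

**Theorem 2.4** (Henke). *If $H$ has a strongly $3$-embedded subgroup and a faithful FF-module $X$, then $O^{3'}(H)\cong \mathrm{SL}_2(s)$ for some power $s$ of $3$, and $X/C_X(O^{3'}(H))$ is a natural module.*

*Proof.* Apply the main theorem of [He] to the fusion system of $X\rtimes H$. ∎

**Theorem 2.5** (Chermak). *Let $X$ be a faithful irreducible module for $H=\langle A^H\rangle$, where $A\ne 1$ is quadratic on $X$.*

(i) *Suppose that $F^*(H)$ is quasisimple. Then either $F^*(H)$ is of Lie type in characteristic $3$, or $|A|=3$ and $H/Z(H)$ is one of $\mathrm{PGU}_m(2)$ or $\mathrm{Alt}(m)$ with $m\ge5$, $\Omega_8^+(2)$, $\mathrm G_2(4)$, $\mathrm{Sp}_6(2)$, $\mathrm{Co}_1$, $\mathrm{Suz}$ or $\mathrm J_2$.*

(ii) *Suppose that $H$ is not solvable and has no components. Then $O_2(H)$ is of symplectic type, of width $m$ say. The group $H/O_2(H)$ is one of $\mathrm{Alt}(2m+1)$, $\mathrm{Alt}(2m+2)$, $\mathrm{GU}_m(2)$, $\Omega^\pm_{2m}(2)$ or $\mathrm{Sp}_{2m}(2)$, acting naturally on $O_2(H)/Z(O_2(H))$.*

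*Proof.* See [Ch2] and [Ch1] respectively. ∎

**Lemma 2.6.** *Let $M$ be minimal parabolic, $T\in\mathrm{Syl}_3(M)$ and $X$ a faithful module. Assume that the subgroup $M_0$ generated by the quadratic elements is irreducible on $X$.*

(i) *Suppose that $A\le T$ is quadratic of order $9$, and that either $M=M_0$ or $[X,N,N,N]=0$ for $N=\langle A^T\rangle$. Then $M_0\cong\mathrm{SL}_2(s)$ or $\mathrm{SU}_3(s)$ for some power $s$ of $3$, and $X$ is a natural module.*

(ii) *Suppose that $M=M_0$ and $T$ is abelian and not cyclic. Then either $M\cong\mathrm{SL}_2(s)$ for some power $s$ of $3$ and $X$ is a natural module, or $M/O_2(M)\cong\mathrm{Alt}(6)$ and $Z(M)$ has an element of order $4$.*

*Proof.* A quadratic element cannot permute three direct summands of $X$ cyclically, even after extending scalars. So it centralizes every abelian $3'$-subgroup that it normalizes, and every normal subgroup of $M_0$ is homogeneous on $X$.

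Suppose first that $E=E(M_0)\ne1$. A quadratic element normalizes each component. It acts non-trivially on at most one, because a tensor product of two non-trivial unipotent transformations is not quadratic. It cannot induce a non-trivial field automorphism on a Suzuki group or on a group of Lie type in characteristic $3$, since it would act non-trivially on a torus. In particular, every component has order divisible by $3$.

By Lemma 2.2, $E=O^3(M)$ and $T$ is transitive on the components. If there were several, then $M\ne M_0$, and three $T$-conjugates of an element of $A$ acting on different components would give $[X,N,N,N]\neq0$. So $E$ is quasisimple.

Apply Theorem 2.5(i) to $EA$ on an irreducible constituent of $X$, taking $A$ to be quadratic of order $3$ in case (ii). The exceptions with non-cyclic abelian Sylow $3$-subgroups are $\mathrm{Alt}(7)$ and $\mathrm{Alt}(8)$, and these are not minimal parabolic. Hence $E$ is of Lie type in characteristic $3$. It has rank one because $M$ is minimal parabolic. It is not a Ree group, since those have abelian Sylow $2$-subgroups [Gor, 3.8.4]. Quadratic elements induce no field automorphisms, so $M_0=E$, and $X$ is natural by [PrS].

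Now suppose that $E(M_0)=1$ and put $F=F(M_0)$. The characteristic abelian subgroups of $F$ are cyclic, so $F'$ is cyclic [Gor, 5.4.9] and acts fixed point freely on $X$. In case (i), some $1\ne a\in A$ has $J=[C_F(a),A]\ne1$. As $J$ centralizes $[X,a]$, we get $J'=1$. This contradicts $J=[J,A]$.

In case (ii), if $M$ were solvable then $M=O_{3'}(M)T$ would be generated by the proper overgroups $C_M(t)$ of $T$, for $1\ne t\in T$. So Theorem 2.5(ii) applies to the normal closure of a quadratic element. As before, the only possible quotient is $\mathrm{Alt}(6)$. This group preserves no non-degenerate quadratic form on $\mathrm{GF}(2)^4$, so $Z(O_2(M))$ has an element of order $4$. That element is central in $M=M_0$. ∎

A *spread* in an elementary abelian group $W$ of order $r^2$ is a set of $r+1$ subgroups of order $r$ meeting pairwise trivially.

**Lemma 2.7.** *Suppose that for each member $U$ of a spread in $W$, some group of $r$ automorphisms of $W$ preserves the spread and centralizes $U$ and $W/U$. Then $W$ is a $\mathrm{GF}(r)$-space whose $1$-spaces are the members of the spread.*

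*Proof.* The associated translation plane is Moufang, and finite Moufang planes are Desarguesian [HP, Chapter VI]. ∎

## 3. Sylow 3-subgroups of Simply Laced Groups

Fix $G$ as in the Main Theorem and put $\mathbb K=\mathrm{GF}(q)$. Let $\Phi$ be the root system, with $\langle\gamma,\gamma\rangle=2$, simple roots $\alpha_1,\dots,\alpha_\ell$, highest root $\theta$ and Coxeter number $h$. Call a node $i$ *special* if $\langle\theta,\alpha_i\rangle=1$. In type $A$ the two end nodes are special. Otherwise there is one special node.

Write $S=\prod_{\gamma>0}X_\gamma$ and $Z=Z(S)=X_\theta$. The $m$-th term $S_m$ of the lower central series is the product of the $X_\gamma$ of height at least $m$. The associated Lie ring is
$$\mathfrak n=\bigoplus_m\mathfrak n_m=\bigoplus_{\gamma>0}\mathbb Ke_\gamma,$$
whose non-zero structure constants are $\pm1$. We abbreviate $e_{\alpha_i}$ to $e_i$ and $X_{\alpha_i}$ to $X_i$. Put
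$$R_i=\prod_{0<\gamma\ne\alpha_i}X_\gamma,\qquad P_I=\langle S,X_{-\alpha_i}\mid i\in I\rangle,\qquad P_i=P_{\{i\}}.$$

We have $[[\mathfrak n,e_\gamma],e_\gamma]=0$ for all $\gamma>0$. Set $\{y,u,v\}=[[y,u],v]+[[y,v],u]$. For positive roots $\gamma,\delta,\varepsilon$,

$$\{e_\varepsilon,e_\gamma,e_\delta\}=\begin{cases}\pm e_{\gamma+\delta+\varepsilon}&\text{if }\gamma+\delta,\ \gamma+\delta+\varepsilon\in\Phi,\\ \pm2e_{\gamma+\delta+\varepsilon}&\text{if }\langle\gamma,\delta\rangle=0\text{ and }\gamma+\varepsilon,\ \delta+\varepsilon\in\Phi.\end{cases}\tag{1}$$

For two non-adjacent simple roots, the second case occurs when $\varepsilon$ is the sum of the simple roots strictly between them.

Let $\mathcal N$ be the group generated by the diagonal, field and graph automorphisms of $G$. It acts faithfully on $S/S'$. The next result is a weak form of a theorem of Levchuk [Le].

**Lemma 3.1.** *We have $\mathrm{Aut}(S)=C_{\mathrm{Aut}(S)}(S/S')\rtimes\mathcal N$. In particular, every $3'$-subgroup of $\mathrm{Aut}(S)$ is conjugate into $\mathcal N$.*

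*Proof.* By (1), a vector $v\in\mathfrak n_1$ satisfies $[[\mathfrak n,v],v]=0$ exactly when it lies in some $\mathbb Ke_i$. So an automorphism permutes these lines, preserving adjacency. After composing with an element of $\mathcal N$, it acts on $\mathbb Ke_i$ by an additive map $f_i$ with $f_i(1)=1$. For adjacent $i,j$, the product $f_i(s)f_j(t)$ depends only on $st$. Hence all the $f_i$ equal one field automorphism. The last assertion follows from the Schur–Zassenhaus theorem. ∎

The Lie ring $\mathfrak r=\bigoplus\mathfrak r_d$ of $R_i$ is spanned by the $e_\gamma$ with $\gamma\ne\alpha_i$, where $d$ counts the simple roots in $\gamma$ other than $\alpha_i$. It has class at least $3$, and its centre is its top degree. We have $R_i/\Phi(R_i)=\mathfrak r_1=\bigoplus_{b\ne i}W_b$. Here $W_b$ is the natural $\mathrm{SL}_2$-module $\langle e_b,[e_b,e_i]\rangle$ if $b$ is adjacent to $i$, and $W_b=\mathbb Ke_b$ otherwise.

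**Lemma 3.2.** *The image $\Sigma\cong\mathrm{SL}_2(q)$ of $P_i$ in $\mathrm{GL}(\mathfrak r_1)$ is normal in the image of $\mathrm{Aut}(R_i)$.*

*Proof.* Tensor $\mathfrak r$ over $\mathrm{GF}(3)$ with an algebraic closure, obtaining a direct sum of $n$ copies of the corresponding nilradical. Its group of graded automorphisms contains a product of $n$ Levi subgroups, of dimension $n(\ell+2)$. We show that the derivations of degree $0$ have at most this dimension. That product is then the identity component, and $\Sigma$ is the group of rational points of its derived group, which proves the lemma.

Decompose these derivations under the centre of the product. Consider a derivation $\partial$ mapping one summand $W_b$ to a different summand $W_c$ and killing the other summands. If $W_b$ and $W_c$ lie in different copies, then $W_b\partial$ is central and so is zero.

Suppose they lie in the same copy, and let $v\in W_b$ have $v\partial\ne0$. From $[[\mathfrak r,v],v]=0$ we get $\{\mathfrak r,v,v\partial\}=0$. Conjugating under $\mathrm{SL}_2$, we may take $v$ and $v\partial$ to be root vectors. By (1), both $b$ and $c$ are adjacent to $i$, and $v\partial$ is proportional to $v$ under the isomorphism $W_b\cong W_c$. So $\partial|_{W_b}$ is $\lambda$ times this isomorphism. Applying $\partial$ to $[e_b,[e_b,e_i]]=0$ gives $2\lambda=0$, a contradiction.

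Thus every derivation of degree $0$ preserves each $W_b$. For distinct neighbours $b,c$ of $i$, the bracket pairs $W_b$ and $W_c$ perfectly into a line. So the action on $W_b$ determines that on $W_c$ up to adding a scalar. This bounds the dimension by $3+(\ell-1)$ for each copy. ∎

**Lemma 3.3.** *Let $J$ be a set of at least two pairwise non-adjacent nodes. Let $R$ be the preimage in $S$ of a hyperplane*
$$\mathfrak m=\Big\{\sum v_be_b\ \Big|\ \sum_{j\in J}c_jv_j=0\Big\}$$
*of $\mathfrak n_1$, where all $c_j\neq0$. Then $R\neq O_3(M)$ for every group $M$ of characteristic $3$ with $S\in\mathrm{Syl}_3(M)$.*

*Proof.* The space $\mathfrak m$ contains each $e_b$ with $b\notin J$, and a vector supported on any two given nodes of $J$. Hence $[\mathfrak n_2,\mathfrak m]=\mathfrak n_3$, and so $S_3\le R'$.

From any $e_\gamma$ with $\gamma\ne\theta$ we can reach a higher root vector by bracketing with elements of $\mathfrak m$. This is clear unless two nodes of $J$ can be added to $\gamma$. In that case bracket twice with a vector supported on those two nodes, and use (1). So some commutator of weight $h-1$ in elements of $\mathfrak m$ is non-zero, with each entry either some $e_b$ ($b\notin J$) or supported on $J$. Every such $e_b$ occurs, since $\theta$ has full support.

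Let $R^0$ consist of the $v\in R$ for which every commutator of weight $h-1$ in $R$ with an entry $v$ is trivial. This is a characteristic subgroup of $R$ containing $S'$. Substituting $v$ for an entry $e_b$ above shows that the image of $R^0$ in $\mathfrak n_1$ is supported on $J$. As no two nodes of $J$ are adjacent, $[R^0,S]\le R'$. So $S$ centralizes the chain $R'\le R^0\le R$, and Lemma 2.1 applies. ∎

Put $\Phi_k=\{\gamma\in\Phi\mid\langle\gamma,\theta\rangle=k\}$ and $Q=Z\prod_{\gamma\in\Phi_1}X_\gamma$. Then $S=Q\rtimes U$, where $U$ is generated by the $X_\mu$ with $0<\mu\in\Phi_0$.

The group $Q$ has class $2$ and exponent $3$. We identify it with its Lie algebra, so that $uv=u+v+\frac12[u,v]$. Then $S$ acts $\mathbb K$-linearly on $Q$, and $U$ preserves the span of the $e_\gamma$ with $\gamma\in\Phi_1$. Writing $[u,v]=(u,v)e_\theta$ makes $\overline Q=Q/Z$ a non-degenerate symplectic space of dimension $2h-4$. We have $C_S(Q)=Z$ and $C_S(\overline Q)=Q$.

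For $\mu\in\Phi_0$, the element $x_\mu(s)$ acts on $\overline Q$ as $1+sE_\mu$, where $E_\mu^2=0$. The group $L_0=\langle X_\mu\mid\mu\in\Phi_0\rangle$ is irreducible on $\overline Q$ in types $D$ and $E$. In type $A$, the module $\overline Q$ is the sum of a natural module and its dual. A *root vector* of $\overline Q$ is an $L_0$-conjugate of a non-zero multiple of some $e_\gamma$.

For $y\in S$ put $\eta_y=\frac12(y-y^{-1})$, acting on $Q$ or $\overline Q$. This operator is skew for the form, and is $y-1$ times a unipotent polynomial in $y$. Hence

$$\eta_y^3=0\ \text{ if }y^3=1,\qquad (u\eta_y,u\eta_{y'})=0\ \text{ if }\eta_y\text{ and }\eta_{y'}\text{ commute}.\tag{2}$$

**Lemma 3.4.** *Let $y\in S$ be quadratic on $\overline Q$. Then $\eta_y=y-1$ lies in the span $\mathfrak u$ of the $E_\mu$ with $\mu>0$, and $(x\eta_y,x)=0$ for every root vector $x$. Moreover, an element of $S$ centralizing a $\mathbb K$-hyperplane of $\overline Q$ lies in $Q$.*

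*Proof.* For $\delta\in\Phi$ define $H_\delta$ by $e_\gamma\mapsto\langle\gamma,\delta\rangle e_\gamma$. The group $U$ normalizes $\mathfrak u$ and fixes $H_\delta$ modulo $\mathfrak u$. Therefore
$$2[H_\delta,\eta_y]=y^{-1}H_\delta y-yH_\delta y^{-1}\in\mathfrak u.$$
Each weight of $\eta_y$ has the form $\mu=\gamma'-\gamma\ne0$ with $\gamma,\gamma'\in\Phi_1$. Some $\delta$ has $\langle\mu,\delta\rangle\not\equiv0\pmod 3$: take $\delta=\gamma'$ unless $\gamma+\gamma'=\theta$, and in that case take $\delta\in\Phi_0$ not orthogonal to $\gamma$. So $\eta_y\in\mathfrak u$.

The span of all the $E_\mu$ and $H_\delta$ is $L_0$-invariant. Its elements $\xi$ satisfy $(e_\gamma\xi,e_\gamma)=0$, since $\theta-2\gamma\notin\Phi$. This proves the second assertion.

If $y$ acted as a transvection, a root vector $x$ moved by $y$ would lie in $(x\eta_y)^\perp=C_{\overline Q}(y)$, which is absurd. ∎

## 4. Fusion Systems and the Subgroup $Q$

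From now on $\mathcal F$ is a saturated fusion system on $S$. We use the Alperin–Goldschmidt theorem and the model theorem [AKO, I.3.5 and I.4.9] freely. We also use the following observation. Suppose that $Z\le E\le S$, and put $B=Q\cap E$ and $A=N_Q(E)$. Then $A/B=C_{Q/B}(E)$, and so

$$\text{every }E\text{-invariant subgroup of }Q\text{ properly containing }B\text{ meets }A\setminus B.\tag{3}$$

**Proposition 4.1.** *$Q$ is weakly closed in $\mathcal F$.*

*Proof.* Otherwise the Alperin–Goldschmidt theorem provides a conjugate $Q^*\ne Q$ such that $Q$ and $Q^*$ normalize each other. Since $Q$ is $\mathcal F$-centric, $Z(Q^*)=Z$. Put $D=Q\cap Q^*$. Then $Q^*$ centralizes $\overline D$ and $\overline Q/\overline D$.

Write $y\in Q^*$ as $g_yw_y$ with $g_y\in U$ and $w_y\in Q$. As $Q^*/Z$ is abelian, $\overline w_y\eta_{y'}=\overline w_{y'}\eta_y$ for all $y,y'\in Q^*$. The map $y\mapsto w_yD$ is a homomorphism $Q^*\to Q/D$. If $y$ is in its kernel, then $g_y\in Q^*$ commutes with every $g_{y'}$ and $w_{y'}$, so $g_y=1$. Comparing orders, the map induces an isomorphism $Q^*/D\to Q/D$.

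By Lemma 3.4 we obtain a non-zero additive map $v\mapsto\xi_v$ from $\overline Q$ to $\mathfrak u$ with $u\xi_v=v\xi_u$. The expression $(u\xi_v,w)$ is then symmetric in $u,v,w$.

Choose $v\in\mathbb Ke_\varepsilon$ such that $\xi_v$ involves some $E_\mu$. If $\gamma\in\Phi_1$ and $\langle\gamma,\mu\rangle=-1$, then $\delta=\theta-\gamma-\mu$ has the same two properties, and $(e_\gamma\xi_v,e_\delta)\ne0$. We can arrange that $\langle\gamma,\varepsilon\rangle\ge1$. Indeed, if $\langle\varepsilon,\mu\rangle=1$ we take $\gamma=\varepsilon-\mu$, and otherwise $\langle\gamma+\delta,\varepsilon\rangle\ge1$.

By symmetry $(e_\gamma\xi_{e_\delta},v)\ne0$, so $\theta-\gamma-\varepsilon$ is a root. But its squared length is $2+2\langle\gamma,\varepsilon\rangle\ge4$. ∎

**Proposition 4.2.** *$Q$ is normal in $\mathcal C=C_{\mathcal F}(Z)$.*

*Proof.* By [AKO, I.4.6], it suffices to prove that $Q$ is strongly closed in $\mathcal C$. Suppose not. Among the $\mathcal C$-morphisms $\phi:P\to S$ with $Z\le P\le Q$ and $P\phi\not\le Q$, choose one for which $D=\{u\in P\mid u\phi\in Q\}$ has greatest order.

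Both $D$ and $D\phi$ are normal in $Q$. They can therefore be moved to a common fully normalized conjugate by morphisms defined on their normalizers, and these morphisms preserve $Q$ by Proposition 4.1. So we may assume that $D=D\phi$ is fully normalized. Then $N_{\mathcal C}(D)$ has an essential subgroup $E$ with $Q\not\le E$.

Apply Lemma 2.3 to a model for the normalizer of $E$ in this system, with $A=N_Q(E)$, to obtain $B,g,H$ and $V$. If $B^g=B$, then $A$ centralizes the $H$-invariant chain $1\le Z\le B\le E$, contrary to Lemma 2.1. So the maximality of $D$ gives $B\cap B^g=D$. Hence $W=V/D$ is elementary abelian of order $r^2$, where $r=|B/D|>1$.

Put $Q^0=N_Q(V)=\{u\in Q\mid[u,V]\le B\}$, and let $\Gamma$ be the group generated by the automorphisms of $V$ induced by $H$ and $Q^0$. By maximality again, distinct $\Gamma$-conjugates of $B/D$ meet trivially. So if $u\in Q^0$ fixes a vector of $W$ outside $B/D$, then it normalizes $B^g$ and centralizes $W$. By (3) and Lemma 2.1, applied to $1\le Z\le D\le V\le E$, we have $C_{Q^0}(W)=B$. Thus $C_W(u)=B/D$ for all $u\in Q^0\setminus B$.

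Let $M_0\le M_1\le M_2$ be the images of $D,B,Q^0$ in $\overline Q$. The group $V$ acts on $\overline Q$ through the elementary abelian group $V/B$, and centralizes $M_0$, $M_1/M_0$ and $M_2/M_1$. We have shown that

$$y\mapsto x\eta_y\text{ induces a bijection }V/B\to M_1/M_0\text{ for each }x\in M_2\setminus M_1.\tag{4}$$

For $y\in V\setminus B$, the group $\{u\mid u\eta_y\in M_0\}$ is $V$-invariant and meets $M_2$ in $M_1$, so it equals $M_1$. Hence

$$|\{u\in\overline Q\mid u\eta_y\in M_1\}:M_1|\le r.\tag{5}$$

*Case 1: $M_2=\overline Q$.* Choose a root vector $x\notin M_1$ and put $I=[\overline Q,V]\le M_1$. Then $M_0\le C_{\overline Q}(V)=I^\perp\le M_1$. By (4), each element of $I$ has the form $x\eta_y+d$ with $d\in I\cap M_0$. So $I$ is totally isotropic by (2). Thus $V$ is quadratic on $\overline Q$, and $I^\perp=I+M_0=M_1$.

Now (5) gives $|I|\le r$, whence $I=\{x\eta_y\mid y\in V\}$. Lemma 3.4 yields $x\in I^\perp=M_1$, a contradiction.

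*Case 2: $M_2\ne\overline Q$.* Choose $a\notin M_2$ with $[a,V]\le M_2$, and $y_0\in V$ with $a\eta_{y_0}\notin M_1$. Write $\eta=\eta_{y_0}$. Since $a\eta_y\eta=a\eta\eta_y$, (4) shows that $y\mapsto a\eta_y$ embeds $V/B$ in $M_2/M_1$. By (5),

$$M_2=\{a\eta_y\mid y\in V\}+M_1=\{u\mid u\eta\in M_1\}.\tag{6}$$

So $|Q^0/B|=r$. This group acts semiregularly on the other $\Gamma$-conjugates of $B/D$. Hence these conjugates, with $B/D$, form a spread satisfying Lemma 2.7. We may therefore identify $M_2/M_1$, $V/B$ and $M_1/M_0$ with $\mathrm{GF}(r)$ so that the pairing in (4) is multiplication. As the $\eta_y$ commute, $a\eta_y$ corresponds to $cy$ for some constant $c\neq0$.

Define a biadditive map $\omega:M_1/M_0\times V/B\to M_0$ by $\omega(b,y)=b\eta_y$. Then
$$a\eta_y\eta_{y'}\eta_{y''}=\omega(cyy',y'')$$
is symmetric in $y,y',y''$, and so equals $\omega(cyy'y'',1)$. By (2), $\omega(cy^3,1)=0$ for all $y$. Cubing is bijective on $\mathrm{GF}(r)$, so $\omega=0$.

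Hence $V$ centralizes $M_1$, and $\ker\eta=M_1$ and $\ker\eta^2=M_2$. As $\eta^3=0$, we have $M_1^\perp=\overline Q\eta\le M_2$. Each $a\eta_y$ lies in $M_1^\perp$, so (6) and (2) show that $\overline Q\eta$ is totally isotropic. Then $\eta^2=0$, whereas $a\eta^2\ne0$ by (4). ∎

## 5. Minimal Parabolic Groups Containing $Q$

Throughout this section $M$ is a minimal parabolic group of characteristic $3$ with a Sylow $3$-subgroup $T$ such that $Q\le T\le S$ and $\mathcal F_T(M)\subseteq\mathcal F$. Put $R=O_3(M)$. If $Q\le R$, then $Q\trianglelefteq M$ by Proposition 4.1.

**Proposition 5.1.** *Suppose that $Q\not\le R$ and put $Y=\langle Z^M\rangle$. Then $R=C_T(Y)$, and $Z<Y\le Z+\mathbb Kd$ for some $d\in Q\cap S_{h-2}$. In particular, $Y\trianglelefteq S$ and $|S:C_S(Y)|=q$.*

*Proof.* Put $B=Q\cap R$. If $M$ centralized $Z$, then $B\trianglelefteq M$ by Proposition 4.2, and Lemma 2.1 would give $Q\le R$. So $O^3(M)$ acts non-trivially on $Y\le Z(R)$. Hence $R=C_T(Y)$, and $B=C_Q(Y)$ is a $\mathbb K$-subspace.

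Let $M_1=\langle Q^M\rangle$, so that $M=M_1T$. Any $Q$-submodule of $Y$ not centralized by $Q$ meets $Q\setminus Z$, and so contains $Z$. Hence $X=Y/C_Y(M_1)$ is irreducible for $M_1$, and $C_Y(M_1)<Z$. An element $y\in S$ with $[y,Q]<Z$ lies in $Z$, so $|C_X(Q)|\le q$.

The group $Y$ is quadratic on $\overline Q$. For $y\in Y$ and $u,u'\in Q$ we have $[y,u,u']=\pm(u\eta_y,u')e_\theta$. Thus $[X,Q,Q,Q]=0$. By Lemma 3.4, the preimage of $\mathbb Kx$ is quadratic on $X$ for each root vector $x$.

We claim that $|Q/B|=q$. Suppose instead that $|Q/B|\ge q^2$. If $Q/B$ has a quadratic subgroup of order $9$, then Lemma 2.6(i) applies to $M/C_M(X)$. The bound on $C_X(Q)$ gives $s\le q$ for $\mathrm{SL}_2(s)$ and $s^2\le q$ for $\mathrm{SU}_3(s)$. In either case $|Q/B|<q^2$. So there is no such subgroup, and in particular $q=3$.

Let $x\notin\overline B$ be a root vector and $\mu\in\Phi_0$. The forms $u\mapsto(u\eta_y,u)$ vanish at the root vectors $x$ and $x\pm xE_\mu$, and hence on their span. So $xE_\mu\in\langle x\rangle+\overline B$. At least one of $x\pm xE_\mu$ lies outside $\overline B$. It follows that the root vectors in $(\langle x\rangle+\overline B)\setminus\overline B$ span an $L_0$-submodule.

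Therefore $G$ has type $A$, and $\overline Q/\overline B$ is the sum of two lines spanned by root vectors. Each $\eta_y$ is determined by its form on $\overline Q/\overline B$, which vanishes on both lines. So $|Y:Y\cap Q|\le3$. Also $|Y\cap Q|\le|Z(B)|\le27$, and so $\dim X\le4$.

The irreducible subgroups of $\mathrm{GL}_m(3)$, $m\le4$, which are generated by $3$-elements and have order divisible by $9$ are $\mathrm{SL}_3(3)$, $\mathrm{SL}_4(3)$, $\mathrm{Sp}_4(3)$, $\Omega_4^\pm(3)$ and $\mathrm{SL}_2(9)$; see [BHR]. Only $\Omega_4^-(3)$ and $\mathrm{SL}_2(9)$ are minimal parabolic. The first has no non-trivial quadratic element, and the second has a quadratic subgroup of order $9$. This proves the claim.

By Lemma 3.4, $Y\le Q$, so $Y\le Z(B)=Z+\mathbb Kd$ for some $d$. The group $Q$ induces all $\mathbb K$-linear transvections of $Z(B)$ with centre $Z$, so $T=QR$. As $T/R$ is abelian, the unique maximal subgroup of $M/R$ containing it is strongly $3$-embedded.

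Apply Lemma 2.3 with $A=Q$. Then $Z^g\ne Z$, $Y\le D$ and $D'\le Z\cap Z^g$. So $\overline D$ is totally isotropic for a non-degenerate $\mathrm{GF}(3)$-form on $\overline Q$. Hence $|\overline D|\le q^{h-2}$ and $|B/D|\ge q^{h-3}$.

Let $\gamma\in\Phi_1$ and $x\in X_\gamma\setminus B$. The homomorphism $y\mapsto[x,y]D$ maps $B^g$ onto $B/D$. So the $U$-orbit of $\overline x$ has at least $q^{h-3}$ elements. On the other hand, exactly $h-1-\mathrm{ht}(\gamma)$ positive roots can be added to $\gamma$, and one of them is $\theta-\gamma\notin\Phi_0$. So this orbit has at most $q^{h-2-\mathrm{ht}(\gamma)}$ elements, and $\gamma$ is simple. Thus $Q\cap S'\le B$, and $d\in S_{h-2}$. ∎

**Proposition 5.2.** *If $T=S$, then $R=R_i$ for some node $i$.*

*Proof.* Suppose that $Q\not\le R$. Then $R=C_S(d)$ by Proposition 5.1. This is the preimage of a hyperplane of $\mathfrak n_1$ whose equation involves only special nodes. By Lemma 3.3 it involves just one.

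So suppose that $Q\trianglelefteq M$. Then $M=\langle S^M\rangle$ centralizes $Z$ and acts $\mathbb K$-linearly on $\overline Q$, and $C_M(Q)=Z$. Write $Q_m=Q\cap S_m$. Choose $j$ maximal such that $O^3(M)$ does not centralize $Q_{j+1}$, and put $N=Q_{j+2}$. Then $Z\le N\trianglelefteq M$.

The module $\langle Q_{j+1}^M\rangle/N$ is centralized by $R$ but not by $O^3(M)$. Let $Y$ be a minimal submodule not centralized by $O^3(M)$, and let $X$ be its non-trivial irreducible quotient. The group $\widetilde M=M/C_M(X)$ has Sylow subgroup $S/R$. It is generated by quadratic elements, since root elements are quadratic on $\overline Q$.

*Step 1: $S'\le R$.* Otherwise there are adjacent nodes $b,c$ and elements $x\in X_b$, $x'\in X_c$ with $z=[x,x']\notin R$. Since $E_{\alpha_b}E_{\alpha_b+\alpha_c}=0$, the image of $\langle x,z\rangle$ is quadratic of order $9$. By Lemma 2.6(i), every quadratic element of $S/R$ is central. This is false for $x$.

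*Step 2: $[Y,S,S]=0$, $|[Y,S]|\ge|S/R|$, and $[Y,S]=[Y,s]$ for every $s\in S\setminus R$.* This is clear if $|S/R|=3$. Otherwise Lemma 2.6(ii) applies.

Suppose that its second alternative holds. By Lemma 2.6(i), $S/R$ has no quadratic subgroup of order $9$. A root subgroup acts faithfully or trivially on each $\mathbb K M$-composition factor of $\overline Q$, so $X_b\cap R$ is $1$ or $X_b$ for each $b$. Therefore $q=3$. By Lemma 3.1, $N_M(S)/S$ has an elementary abelian subgroup of index at most $2$ normalizing each $X_bS'$.

Choose $b$ with $X_b\not\le R$. A Sylow $3$-normalizer of $\mathrm{Alt}(6)$ is irreducible on the Sylow subgroup. So the stabilizer of $X_bR/R$ in $N_{\widetilde M}(S/R)/(S/R)$ is proper, and hence elementary abelian. But it contains an element of order $4$ from $Z(\widetilde M)$, a contradiction.

Thus $\widetilde M\cong\mathrm{SL}_2(s)$ and $X$ is natural. By coprime action $C_M(X)$ centralizes $Y$, and the central involution of $\widetilde M$ gives $Y=X$. Step 2 follows.

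*Step 3: conclusion.* By Step 2, $Y\le Q_j/N$. Let $W\le\mathfrak n_j$ be the image of $Y$, let $\mathfrak m\le\mathfrak n_1$ be the image of $R$, and put $C=[W,\mathfrak n_1]$. Then
$$[W,\mathfrak m]=0,\qquad |C|\ge|\mathfrak n_1/\mathfrak m|,\qquad C=[W,v]\ \text{ for all }v\in\mathfrak n_1\setminus\mathfrak m.$$
In particular $\mathfrak m$ is the annihilator of $W$, so it is a $\mathbb K$-subspace. Let $J=\{b\mid e_b\notin\mathfrak m\}$. If $|J|=1$ we are done, so suppose that $|J|\ge2$.

If $a\in J$, then $[C,e_a]=[[W,e_a],e_a]=0$. If $a\notin J$ is not adjacent to some $b\in J$, then $[C,e_a]=[[W,e_a],e_b]=0$. Now $C\neq0$ lies in height less than $h-1$, so it is not central in $\mathfrak n$. Hence some node $a\notin J$ is adjacent to every node of $J$. As the diagram is a tree, $a$ is unique and no two nodes of $J$ are adjacent.

Let $\tau$ be a root in the support of $C$. It involves every node of $J$, and hence involves $a$. The only simple root that can be added to it is $\alpha_a$. So $\tau$ is the unique highest root having its particular positive $\alpha_a$-coefficient. The heights of these highest roots increase strictly with the coefficient, so $\tau$ is determined by its height.

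Thus $|C|\le q$ and $\mathfrak m$ is a hyperplane, contrary to Lemma 3.3. ∎

## 6. Fusion Systems on $S$

By Lemma 3.1, after replacing $\mathcal F$ by an isomorphic system we may assume that $\mathrm{Aut}_{\mathcal F}(S)=\mathrm{Inn}(S)\Lambda$ for a $3'$-group $\Lambda\le\mathcal N$. Let $I$ be the set of nodes $i$ for which $\mathrm{Aut}_S(R_i)$ is not normal in $\mathrm{Aut}_{\mathcal F}(R_i)$. This set is $\Lambda$-invariant. For $i\in I$ put
$$\Delta_i=O^{3'}(\mathrm{Out}_{\mathcal F}(R_i)),\qquad\Sigma_i=\mathrm{Out}_{P_i}(R_i),\qquad\Lambda_i=N_\Lambda(R_i).$$

By Lemma 3.2, both $\Delta_i$ and $\Sigma_i$ map isomorphically onto the same subgroup $\mathrm{SL}_2(q)$ of $\mathrm{GL}(R_i/\Phi(R_i))$. The diagonal elements of $\Delta_i$ extend to $S$ by saturation. Since $\mathcal N$ is faithful on $S/S'$, it follows that

$$h_{\alpha_i}(\lambda)\in\Lambda\qquad\text{for all }i\in I\text{ and }\lambda\in\mathbb K^\times.\tag{7}$$

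We compare $\Delta_i$ and $\Sigma_i$ by a cocycle argument of the kind used in [OV].

**Lemma 6.1.** *Suppose that $I$ contains a special node. After conjugating $\mathcal F$ by an automorphism of $S$ centralizing $\Lambda$, we have $\Delta_i=\Sigma_i$ for all $i\in I$.*

*Proof.* Suppose that $\Delta_i\ne\Sigma_i$, and write $R=R_i$. Let $\mathcal A_d$ be the group of automorphisms of $R$ centralizing $R/\gamma_{d+1}(R)$, and let $\mathcal U_d$ be its image in $\mathrm{Out}(R)$. Then $\mathcal A_d/\mathcal A_{d+1}$ is a module of derivations of $\mathfrak r$ of degree $d$. It embeds in $\mathrm{Hom}_{\mathrm{GF}(3)}(\mathfrak r_1,\mathfrak r_{d+1})$.

Choose $d\ge1$ maximal with $\Delta_i\le\mathcal U_d\Sigma_i$. Modulo $\mathcal U_{d+1}$, the groups $\Delta_i$ and $\Sigma_i$ are complements to $\mathcal U_d/\mathcal U_{d+1}$ sharing a Sylow $3$-subgroup. So they are conjugate by some $m\in\mathcal U_d/\mathcal U_{d+1}$ centralizing that subgroup. Both are $\Lambda_i$-invariant, so by coprime action we may choose $m$ to be fixed by $\Lambda_i$.

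By (7), $m$ is fixed by a Borel subgroup of $\Sigma_i$. It is not fixed by $\Sigma_i$. The permutation module on the Borel subgroups is the sum of a trivial module and the Steinberg module, so we may assume that $m$ generates a Steinberg module, of dimension $q$. The absolutely irreducible constituents of $\mathrm{Hom}(\mathfrak r_1,\mathfrak r_{d+1})$ have dimension at most $4$. Hence $q=3$.

The Steinberg module is projective, so $m$ lifts to a $\Lambda_i$-fixed derivation $\partial$ which is the highest vector of a Steinberg submodule. Thus $\partial$ is a sum of derivations of weights $\mu\in\mathbb Z\Phi$ with $\langle\mu,\alpha_i\rangle=2$. By (7),

$$\langle\mu,\alpha_k\rangle\text{ is even for all }k\in I.\tag{8}$$

A non-zero component $\partial_\mu$ maps some $e_b$ to $\pm e_\gamma$, where $b$ is adjacent to $i$, $\gamma=\alpha_b+\mu$ and $\langle\gamma,\alpha_i\rangle=1$. As in Lemma 3.2, $\{\mathfrak r,e_b,e_\gamma\}=0$. There are three cases.

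- If $\langle\gamma,\alpha_b\rangle=1$, then $\mu$ is a root. So $\mu=\alpha_i$, contrary to $d\ge1$.
- If $\langle\gamma,\alpha_b\rangle=-1$, then $e_{\gamma+\alpha_b}$ is central in $\mathfrak r$ by (1). As $\gamma+\alpha_b$ is orthogonal to $\alpha_i$, it equals $\theta$. Then $\mu=\theta-2\alpha_b$ violates (8) at a special node.
- If $\langle\gamma,\alpha_b\rangle=0$, suppose that some $\gamma+\alpha_c$ is a root. Then $c\ne i,b$, and by (1) the node $c$ is not adjacent to $b$. Applying $\partial_\mu$ to $[e_b,e_c]=0$ shows that $\alpha_c+\mu$ is a root. But this vector has squared length $4$. So $\gamma=\theta$.

Therefore $i$ is special, $d+1$ is the class of $R$, and $e_b\partial=c_be_\theta$ for the neighbours $b$ of $i$. Let $s_b$ be the $e_b$-coordinate of the image of $s\in S$ in $\mathfrak n_1$. Then
$$\psi:s\mapsto s\,x_\theta\Big(\sum_b c_bs_b\Big)$$
is a central automorphism of $S$ which induces $\partial$ and centralizes $\Lambda_i$. Since $\mathcal U_{d+1}=1$, conjugation by $\psi^{\pm1}$ carries $\Delta_i$ to $\Sigma_i$.

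Apply (8) to the weights $\theta-\alpha_b$ with $c_b\ne0$. It shows that $i$ is the only special node in $I$, and that no $k\in I\setminus\{i\}$ is adjacent to such a $b$. Hence $\Lambda_i=\Lambda$, and by what we have proved $\Delta_k=\Sigma_k$ for all these $k$. Finally, $P_k$ centralizes $Z$ and preserves each of these coordinates $s_b$ on $R_k$. So $\psi$ centralizes $\Sigma_k$, and the lemma follows. ∎

If $I$ contains no special node, put $\mathcal F_0=N_{\mathcal F}(Q)$. Otherwise normalize $\mathcal F$ as in Lemma 6.1 and put $\mathcal F_0=\mathcal F_S(P_I\Lambda)$. In both cases $\mathcal F_0$ is saturated.

**Lemma 6.2.** *We have $C_{\mathcal F}(Z)\subseteq N_{\mathcal F}(Q)\subseteq\mathcal F_0\subseteq\mathcal F$. Moreover, $N_{\mathcal F}(V)\subseteq\mathcal F_0$ whenever $Z\le V\le S$ and $Q$ normalizes $V$.*

*Proof.* The first inclusion is Proposition 4.2. For the other two we may assume that $\mathcal F_0=\mathcal F_S(P_I\Lambda)$. By the Borel–Tits theorem and (7), this system is generated by $\mathrm{Inn}(S)\Lambda$ and the groups $\mathrm{Aut}_{P_i}(R_i)$ for $i\in I$. So it lies in $\mathcal F$, and it contains each $\mathrm{Aut}_{\mathcal F}(R_i)$ by the Frattini argument.

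Lemma 2.2 and Proposition 5.2, applied to a model of $N_{\mathcal F}(Q)$, give $\mathrm{Aut}_{\mathcal F}(Q)=\mathrm{Aut}_{\mathcal F_0}(Q)$. Let $\phi$ be an $\mathcal F$-morphism defined on $P\ge Q$. Then $\phi|_Q$ extends to $P$ in $\mathcal F_0$. Two such extensions in $\mathcal F$ differ by conjugation by an element of $Z(Q)$ [BLO, A.8], so $\phi\in\mathcal F_0$.

We next record a principle valid for either choice of $\mathcal F_0$:

> (∗) If $Z\le V$, $V$ is fully $\mathcal F$-normalized and $\mathrm{Aut}_{\mathcal F}(V)=\mathrm{Aut}_{\mathcal F_0}(V)$, then $N_{\mathcal F}(V)\subseteq\mathcal F_0$.

Indeed, let $\phi$ be a morphism of $N_{\mathcal F}(V)$ defined on $P\ge V$. Extend $\phi|_V$ to $\chi\in\mathrm{Hom}_{\mathcal F_0}(P,S)$. Then $\chi^{-1}\phi$ lies in $C_{\mathcal F}(Z)\subseteq\mathcal F_0$.

Now let $Q$ normalize $V\ge Z$. Morphisms defined on $N_S(V)$ preserve $Q$ and $Z$, so we may assume that $V$ is fully normalized. The group $\mathrm{Aut}_{\mathcal F}(V)$ is induced by a model for the normalizer of $VC_S(V)$ in $N_{\mathcal F}(V)$. This model has Sylow subgroup $T=N_S(V)$. By Lemma 2.2 and (∗), it suffices to show that $\mathcal F_T(M)\subseteq\mathcal F_0$ for each of its minimal parabolic subgroups $M\ge T$ not normalizing $Q$.

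For such an $M$, take $Y$ as in Proposition 5.1. The group $\mathrm{Aut}_{\mathcal F}(Y)$ is induced by a model of $N_{\mathcal F}(C_S(Y))$, and $S$ is not normal in this model. Since $|S:C_S(Y)|=q$, Proposition 5.2 gives $C_S(Y)=R_i$ for a special node $i\in I$. So $\mathrm{Aut}_{\mathcal F}(Y)=\mathrm{Aut}_{\mathcal F_0}(Y)$, and (∗) gives $\mathcal F_T(M)\subseteq N_{\mathcal F}(Y)\subseteq\mathcal F_0$. ∎

**Proposition 6.3.** *We have $\mathcal F=\mathcal F_0$.*

*Proof.* Otherwise choose an essential subgroup $E$ of greatest order with $\mathrm{Aut}_{\mathcal F}(E)\not\subseteq\mathcal F_0$. Then $Q\not\le E$. Let $L$ be a model of $N_{\mathcal F}(E)$, and let $L^*$ consist of the elements inducing $\mathcal F_0$-automorphisms of $E$. By the choice of $E$, the group $L^*/E$ is strongly $3$-embedded. Also $C_L(Z)\le L^*$.

Apply Lemma 2.3 with $A=N_Q(E)$ to obtain $B,g,H,V$ and $D$. As $H\not\le L^*$, Lemma 6.2 shows that
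$$Q^0=N_Q(V)=\{u\in Q\mid[u,V]\le B\}$$
is a proper subgroup of $Q$. Choose $a\in Q\setminus Q^0$ with $[a,E]\le Q^0$.

Put $Y=\langle Z^H\rangle\le V\cap Z(E)$. The normal subgroup $C_H(Y)$ of $H$ lies in $L^*$, so $C_H(Y)/E$ is a $3'$-group by the Frattini argument. By (3), $B=C_Q(Y)$, which is a $\mathbb K$-subspace. Also $Y\not\le Q$, since otherwise $Q$ normalizes $Y$ and $[Q,E]\le C_Q(Y)=B$.

*Step 1: $[Y,a]\not\le B$.* Suppose the contrary. The cosets $[a,v]B$ for $v\in V$ form a non-trivial $E$-invariant subgroup of $Q/B$. By (3), some $v\in B^g$ has $x=[a,v]\in A\setminus B$.

Let $y\in Y$ and put $b=[y,a]\in B$. The elements $y^a=yb$ and $v^a=vx^{-1}$ commute, so $[y,x]=b^v(b^x)^{-1}$. The vector $w=\overline a(y-1)(v-1)=\overline x(y-1)$ lies in the image of $Y\cap Q$, so it is fixed by $y$ and $v$. Hence
$$(\overline a(y-1),\overline a(v-1))=-(w,\overline a)=(\overline a(v-1),\overline a(y-1)),$$
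and this value is zero. Thus $b^x=b$, and $[y,x]=b^vb^{-1}\in B^g$.

So $Y\cap B^g$ is normalized by $\langle x,A^g\rangle E=H$. It contains $Z^g$, and so equals $Y$. Then $Y\le B$, a contradiction.

*Step 2: $[D,V]=1$.* The group $E$ centralizes $[a^{\pm1},Y]B/B$, so $Y^a$ and $Y^{a^{-1}}$ lie in $YA$. Whichever has the larger image in $H/C_H(Y)$ shows that $Y$ is an FF-module. By Theorem 2.4, $H/C_H(Y)\cong\mathrm{SL}_2(s)$. Using the central involution, $Y=[Y,H]\times C_Y(H)$ with $[Y,H]$ natural.

Since $Y=Z[Y,H]$, we have $C_Y(A)=Z[Y,A]\le Q$. By (3),

$$C_Q(y)=B\qquad\text{for all }y\in Y\setminus C_Y(A).\tag{9}$$

If such a $y$ lay in $Q$, then $Q/B$ would be a $\mathbb K$-line. It would be centralized by $E$, contrary to $Q^0\ne Q$. Hence $A$ centralizes $Y\cap B$, and $A^g$ centralizes $Y\cap B^g$. Consequently
$$Y\cap D\le C_Y(H),\qquad Z\not\le B^g,\qquad Z^g\not\le B.$$

For $d\in D$, the group $[d,B]$ is a $\mathbb K$-subspace of $Z$ contained in $B^g$, so it is trivial. Conjugating by $g^{-1}$, the same argument gives $[d,B^g]=1$.

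*Step 3: the contradiction.* We work in the vector space $Q$. Choose $y_0\in Y$ with $[a,y_0]\notin B$, and put $\eta=\eta_{y_0}$. Then $y_0\notin Q$, so $\ker\eta=B$ by (9). Moreover, $x=a\eta$ lies in $A\setminus B$ and in $B^\perp$.

For $v,v'\in V$ we therefore have $[x,v]=x(v-1)$ and
$$x(v-1)(v'-1)=a(v-1)(v'-1)\eta\in B\eta=0.$$
By Step 2, $V$ centralizes $B=D[B^g,x]$. Hence $V$ is abelian and

$$B=D+\{a\eta_v\eta\mid v\in V\}.\tag{10}$$

For $u\in A\setminus B$, the element $u\eta=[u,y_0]$ is a non-trivial element of $[Y,H]$, so it lies outside $D$. By (3), $\{u\in Q\mid u\eta\in D\}=B$. Together with (10), this gives
$$\ker\eta^2=\{a\eta_v\mid v\in V\}+B.$$

The right side is an abelian subgroup of $Q$, by (2) and because $V$ centralizes $B$. It contains $Q\eta$, since $\eta^3=0$. Thus $(Q\eta,Q\eta)=0$, and so $Q\eta^2\le Z$. Hence $\ker\eta^2$ has index at most $q$ in $Q$. But an abelian subgroup of $Q$ has index at least $q^{h-2}>q$. ∎

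**Theorem 6.4.** *Let $\mathcal F$ be a saturated fusion system on $S$. Then one of the following holds:*

(i) *$Q$ is normal in $\mathcal F$; or*

(ii) *$\mathcal F\cong\mathcal F_S(P_I\Lambda)$, where $I$ is a set of nodes containing a special node and $\Lambda$ is a $3'$-group of diagonal, field and graph automorphisms preserving $I$.*

*Proof.* This is Proposition 6.3. ∎

*Proof of the Main Theorem.* In case (i) of Theorem 6.4, $\mathcal F$ is constrained because $C_S(Q)\le Q$, and so it has a model. In case (ii), if $I$ is a proper set of nodes, then $O_3(P_I)$ is a normal centric subgroup of $\mathcal F_S(P_I\Lambda)$. Otherwise $\mathcal F\cong\mathcal F_S(G\Lambda)$, which has trivial $3$-core. ∎
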